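\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Kcw}{K\mbox{-cw}_2}
\newcommand{\hAcw}{\hat{A}\mbox{-cw}_2}
\newcommand{\ocw}{\omega\mbox{-cw}_2}

\begin{document}

\title[A dimension-free K-cowaist inequality]{Tensor powers, a dimension-free K-cowaist inequality, and positive scalar curvature}
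\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian $n$-manifold with spin universal cover, compact mean convex boundary, and scalar curvature at least $n(n-1)$. We prove that the K-cowaist of $M$ is at most $1+\sqrt6$. The unit sphere has K-cowaist at least $2$, so this is optimal up to a factor smaller than $1.73$ in every dimension. The bounds of Gromov, B\"ar--Hanke and Shi grow with $n$, because they compare the K-cowaist with the $\hat A$-cowaist. We also determine the best constant in that comparison: it is exactly $\lfloor n/2\rfloor$. The dimension-free bound avoids the comparison by means of a new estimate for the Lichnerowicz curvature term of a tensor product.
\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gr} measured the size of an even-dimensional oriented Riemannian manifold $M$ by asking how small the curvature of a bundle with a non-zero Chern number can be. The reciprocal of the infimum is the K-area, or \emph{K-cowaist}, $\Kcw(M)$. Shi \cite{Shi} gave an intrinsic version in odd dimensions, where the bundle is accompanied by a map to a unitary group. If the Chern number is replaced by the index of the twisted Dirac operator, one obtains the $\hat A$-cowaist $\hAcw(M)$. A general even form $\omega$ in place of $\hat A$ gives $\ocw(M)$. The definitions are recalled in Subsection~\ref{SS:def}. Throughout, $M$ is connected and oriented, of dimension $n\ge2$, and its boundary may be empty.

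Scalar curvature bounds these invariants from above.

\begin{theorem}[\cite{Gr,BH24} for $n$ even, {\cite[Theorem~4.1]{Shi}} for $n$ odd]\label{T:old}
Let $M$ be a complete spin $n$-manifold with compact mean convex boundary and $\scal\ge\sigma^2n(n-1)$, $\sigma>0$. Then $\hAcw(M)\le2\sigma^{-2}$ and $\Kcw(M)\le C(n)\sigma^{-2}$.
\end{theorem}

The second bound is deduced from the first through an inequality $\Kcw\le c(n)\,\ocw$; see \cite{Gr,BH23,BH24,WX} and \cite[Theorem~1.7]{Shi}. The proofs in \cite{BH24,Shi} use tensor products with on the order of $n^2$ factors, and so give $C(n)=O(n^2)$. Our main result removes the dependence on $n$.

\begin{theorem}[cf. Theorem~\ref{T:pointwise}]\label{T:main}
Let $M$ be a complete Riemannian $n$-manifold with compact mean convex boundary, whose universal cover is spin. If $\scal\ge\sigma^2n(n-1)$ for some $\sigma>0$, then
\[
\Kcw(M)\le(1+\sqrt6)\,\sigma^{-2}.
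\]
For $n=2,3$ one has $\Kcw(M)\le2\sigma^{-2}$.
\end{theorem}

The unit sphere has K-cowaist at least $2$, as shown by the half-spinor bundle for $n$ even and by \cite[Lemma~4.5]{Shi} for $n$ odd. The best constant therefore lies between $2$ and $1+\sqrt6<3.45$ in every dimension.

\medskip

Our second result gives the optimal form of the comparison inequality. It shows that Theorem~\ref{T:main} cannot be reached by improving $c(n)$.

\begin{theorem}[cf. Subsections~\ref{SS:detect} and \ref{SS:optimal}]\label{T:compare}
Every oriented Riemannian $n$-manifold with compact boundary satisfies, for every $\omega$,
\[
\Kcw(M)\le\lfloor n/2\rfloor\cdot\ocw(M).
\]
For each $n\ge2$ and each $c<\lfloor n/2\rfloor$ there is a closed spin $n$-manifold with $\Kcw(M)>c\cdot\hAcw(M)$.
\end{theorem}

So $\lfloor n/2\rfloor$ tensor factors suffice to detect a Chern number by an index, and they can multiply the norm of the curvature by $\lfloor n/2\rfloor$. Theorem~\ref{T:main} holds because they do not have this effect on the curvature term in the Lichnerowicz formula. With up to $n/2$ factors, that term is at most $(1+\sqrt6)/2$ times the sharp bound for one factor (Proposition~\ref{P:tensor}). The guiding idea is the monogamy of entanglement \cite{CKW}: one spinor cannot be maximally correlated with many tensor factors at once.

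\begin{remark}
The closest recent result is due to Cheng \cite{Ch}. He obtains the constant $2$, for all Chern numbers, on spheres and total spaces of sphere bundles under a fibrewise scalar curvature bound. There the Gysin sequence makes tensor powers unnecessary. Estimates for line bundles and for spin$^c$ structures, with applications to systoles, appear in \cite{St,Ku,CHZ,Ts}, and a spectral refinement of the $\hat A$-cowaist bound appears in \cite{Liu}. To our knowledge, no dimension-free bound for the K-cowaist of a general spin manifold was known.
\end{remark}

\begin{remark}
We expect the best constant in Theorem~\ref{T:main} to be $2$, but we do not prove this for $n\ge4$. Remark~\ref{R:limit} describes the limit of our method. We also keep a spin hypothesis on the universal cover. The recent non-spin theorems \cite{OA,WWXZ} concern essential manifolds and distance non-increasing maps, and we do not know how to derive a uniform K-cowaist bound from them.
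\end{remark}

\subsection*{Organization of this paper}
Section~\ref{S:alg} contains the algebraic estimate. Section~\ref{S:cw} recalls the definitions and proves Theorem~\ref{T:compare}. Theorem~\ref{T:main} is proved in Section~\ref{S:psc}, which does not use Subsection~\ref{SS:optimal}.

\section{Curvature endomorphisms of tensor products}\label{S:alg}

This section is finite-dimensional linear algebra. Let $W_1,\dots,W_k$ be Hermitian vector spaces, $k\ge1$, and let $W=W_1\otimes\cdots\otimes W_k$. An operator on $W_a$ is also regarded as an operator on $W$. A \emph{$k$-fold contraction} on $\RR^d$ is a map
\[
Y(v)=y^1(v)+\dots+y^k(v),\qquad v\in\RR^d,
\]
where $y^a(v)$ is a self-adjoint operator on $W_a$, linear in $v$, with $\|y^a(v)\|\le|v|$. For an orthonormal basis $(e_j)$ we write $Y_j=Y(e_j)$ and $y^a_j=y^a(e_j)$.

\subsection{A sum of squares}

The triangle inequality bounds $\sum_jY_j^2$ by $k^2d$. A maximum principle on product vectors does much better.

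\begin{lemma}\label{L:squares}
Every $k$-fold contraction on $\RR^d$ satisfies $\|\sum_{j}Y_j^2\|\le k^2+2k(d-1)$.
\end{lemma}

\begin{proof}
For $k=1$ the norm is at most $d\le2d-1$. Let $k\ge2$, and let $\psi$ be an eigenvector of $\sum_jY_j^2\ge0$ for its largest eigenvalue $\lambda$. Choose unit vectors $\xi_a\in W_a$ such that $\xi=\xi_1\otimes\cdots\otimes\xi_k$ maximizes $|\langle\psi,\xi\rangle|$. The maximum, which is the injective tensor norm of $\psi$, is positive. Rescale $\psi$ so that $\langle\psi,\xi\rangle=1$.

For real $t$, the vector $e^{tY_j}\xi$ is again a product vector. Hence
\[
\operatorname{Re}\langle\psi,e^{tY_j}\xi\rangle\le\prod_a|e^{ty^a_j}\xi_a|,
\]
with equality at $t=0$. Put $\mu^a_j=\langle y_j^a\xi_a,\xi_a\rangle$. At $t=0$ the function $\log|e^{ty_j^a}\xi_a|$ has first derivative $\mu_j^a$ and second derivative $2(|y_j^a\xi_a|^2-(\mu^a_j)^2)$. Comparing second derivatives gives
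\[
\operatorname{Re}\langle\psi,Y_j^2\xi\rangle\le\Big(\sum_a\mu_j^a\Big)^2+2\sum_a\big(1-(\mu_j^a)^2\big).
\]
The vector $\mu^a=(\mu^a_j)_j\in\RR^d$ has length at most $1$, because $\langle\mu^a,v\rangle=\langle y^a(v)\xi_a,\xi_a\rangle\le|v|$. Summing over $j$ and using $|\sum_a\mu^a|^2\le k\sum_a|\mu^a|^2$, we get
\[
\lambda\le2kd+(k-2)\sum_a|\mu^a|^2\le2kd+k(k-2).\qedhere
\]
\end{proof}

\subsection{Coupling to a Clifford module}

Set $\alpha=\sqrt{3/2}$ and
\[
\beta(k,d)=\alpha\Big(k-\frac12\Big)+\frac{1+\alpha}{2}\,d.
\]

\begin{lemma}\label{L:clifford}
Let $\gamma_1,\dots,\gamma_d$ be anticommuting self-adjoint involutions of a Hermitian vector space, and let $Y$ be a $k$-fold contraction on $\RR^d$. Then $B=\sum_j\gamma_j\otimes Y_j$ satisfies $\|B\|\le\beta(k,d)$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=1$ we have $\|B\|\le k\le\alpha k+\frac12=\beta(k,1)$. For $d\ge2$,
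\[
B^2=1\otimes\sum_jY_j^2+\frac12\sum_j(\gamma_j\otimes1)\sum_{i\ne j}\gamma_i\otimes[Y_j,Y_i].
\]
Operators on different factors commute. So for fixed $j$ the map
\[
v\longmapsto\frac1{2\sqrt{-1}}[Y_j,Y(v)]=\sum_a\frac1{2\sqrt{-1}}[y_j^a,y^a(v)]
\]
is a $k$-fold contraction on $e_j^\perp\cong\RR^{d-1}$. By induction, each inner sum has norm at most $2\beta(k,d-1)$. Since $B$ is self-adjoint, Lemma~\ref{L:squares} gives
\[
\|B\|^2\le k^2+2k(d-1)+d\,\beta(k,d-1).
\]
Expanding with $\alpha^2=3/2$, we find
\[
\beta(k,d)^2-k^2-2k(d-1)-d\,\beta(k,d-1)=\frac{(2k-d)^2}{8}+\frac k2+\frac{2\alpha-1}{4}\,d+\frac38>0.\qedhere
\]
\end{proof}

For a two-form $R$ on $\RR^n$ with values in skew-adjoint operators, put
\[
|R|=\sup_{|v\wedge w|=1}\|R(v,w)\|,\qquad\calR=\sum_{i<j}\mathrm c(e_i)\mathrm c(e_j)\otimes R(e_i,e_j),
\]
where $\mathrm c$ is Clifford multiplication. The triangle inequality gives
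\begin{equation}\label{E:one}
\|\calR\|\le\tfrac12n(n-1)|R|.
\end{equation}

\begin{proposition}\label{P:tensor}
Let $R=R^1+\dots+R^k$, where $R^a$ acts on $W_a$ and $|R^a|\le\kappa$. If $k\le n/2$, then
\[
\|\calR\|\le\frac{1+\sqrt6}{4}\,n(n-1)\,\kappa.
\]
The same bound holds for the restriction of $R$ to any invariant subspace of $W$.
\end{proposition}

\begin{proof}
We may assume $\kappa=1$. Write
\[
\calR=\frac12\sum_j(\mathrm c(e_j)\otimes1)\sum_{i\ne j}\mathrm c(e_i)\otimes R(e_j,e_i).
\]
For fixed $j$, the map $v\mapsto\sqrt{-1}R(e_j,v)$ is a $k$-fold contraction on $e_j^\perp$. Lemma~\ref{L:clifford}, with $\gamma_i=\sqrt{-1}\,\mathrm c(e_i)$, gives $\|\calR\|\le\frac n2\beta(k,n-1)$. As $k-\frac12\le\frac{n-1}2$, we have $\beta(k,n-1)\le(\frac12+\alpha)(n-1)=\frac{1+\sqrt6}{2}(n-1)$.
\end{proof}

\section{K-cowaist and $\omega$-cowaist}\label{S:cw}

In this section we turn a Chern number into an index using few tensor factors, and then show that their number cannot be reduced. From now on $m=\lfloor n/2\rfloor$.

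\subsection{Definitions}\label{SS:def}

Bundles are Hermitian and carry Hermitian connections, and $\|R^E\|=\sup_M|R^E|$. A bundle is \emph{compatible} if it is trivial, with trivial connection, outside a compact subset of the interior of $M$. A map $\rho:M\to U(l)$ is compatible if it is locally constant outside such a set. Let $\omega=1+\omega_1+\dots+\omega_m$ be a smooth form with $\deg\omega_j=2j$.

Suppose $n=2m$. A compatible bundle $E$ is \emph{admissible} if $\int_M\ch_{i_1}(E)\cdots\ch_{i_m}(E)\ne0$ for some $i_1,\dots,i_m\ge0$. It is \emph{$\omega$-admissible} if
\[
I_\omega(E):=\int_M\omega\wedge(\ch(E)-\rk(E))\ne0.
\]
Then $\Kcw(M)$, respectively $\ocw(M)$, is the supremum of $\|R^E\|^{-1}$ over admissible, respectively $\omega$-admissible, bundles. The supremum of the empty set is $0$.

Suppose $n=2m+1$. Following \cite{Shi}, put $\theta=\rho^{-1}\D\rho$ and $R^\rho=\frac14\theta^2$. The connection $\D+r\theta$ has curvature $R_r=-4r(1-r)R^\rho$. The odd Chern character is
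\begin{equation}\label{E:oddch}
\ch(\rho)=-\int_0^1\tr\Big(\frac{\sqrt{-1}}{2\pi}\,\theta\,\exp\Big(\frac{\sqrt{-1}}{2\pi}R_r\Big)\Big)\D r=\sum_{i\ge1}\ch_i(\rho),\qquad\deg\ch_i(\rho)=2i-1.
\end{equation}
A compatible pair $(E;\rho)$ is \emph{admissible} if $\int_M\ch_{i_1}(E)\cdots\ch_{i_m}(E)\ch_{i_0}(\rho)\ne0$ for some $i_0\ge1$ and $i_1,\dots,i_m\ge0$. It is \emph{$\omega$-admissible} if
\[
I_\omega(E;\rho):=\int_M\omega\wedge\ch(E)\wedge\ch(\rho)\ne0.
\]
The two cowaists are the corresponding suprema of $(\|R^E\|+\|R^\rho\|)^{-1}$.

\begin{remark}
The odd K-cowaist is exactly that of \cite{Shi}. In the odd $\omega$-cowaist we write $\ch(E)$ where \cite{Shi} has $\ch(E)-\rk(E)$. This correction is needed for any comparison theorem to hold. With the rank subtracted, an odd sphere of dimension at least $3$ has no $1$-admissible pair, although its K-cowaist is positive.
\end{remark}

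We will use the usual passage from odd to even dimensions; compare \cite[Remark~3.12]{Shi}. Fix a smooth function $r:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Give $E\otimes\CC^l\to M\times[0,t_0]$ the connection $\nabla^E\otimes1+1\otimes(\D+r(t/t_0)\theta)$, and glue the two ends by $\rho$. The resulting bundle $E^\rho\to M\times(\RR/t_0\ZZ)$ has curvature
\begin{equation}\label{E:clutchcurv}
R^E-4r(1-r)R^\rho+t_0^{-1}r'\,\D t\wedge\theta.
\end{equation}
Integrating over the circle and using \eqref{E:oddch}, we obtain
\begin{equation}\label{E:clutch}
I_\omega(E^\rho)=\pm I_\omega(E;\rho).
\end{equation}

\subsection{Detecting Chern numbers with $m$ tensor factors}\label{SS:detect}

The next lemma sharpens the Adams operation argument of \cite{Gr,BH24,Shi} by a more economical choice of interpolation points.

\begin{lemma}\label{L:detect}
\textup{(i)} If $n=2m$ and $E$ is admissible, then $I_\omega(V)\neq0$ for some compatible parallel subbundle $V\subset E^{\otimes k}$ with $k\le m$.

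\textup{(ii)} If $n=2m+1$ and $(E;\rho)$ is admissible, then $I_\omega(V;\tau\circ\rho)\ne0$ for some compatible parallel subbundle $V\subset E^{\otimes k}$ and some subrepresentation $\tau$ of the $U(l)$-module $(\CC^l)^{\otimes k'}$ or of its dual, with $k,k'\le m$.
\end{lemma}

\begin{proof}
We first recall an interpolation fact. For each variable $x_a$, fix distinct numbers $z_{a,0},z_{a,1},\dots$. Then a non-zero polynomial of total degree at most $e$ is non-zero at some point $(z_{a,i_a})_a$ with $\sum_ai_a\le e$. To see this, expand it in the basis $\prod_a\prod_{s<i_a}(x_a-z_{a,s})$, $\sum_ai_a\le e$, and take a minimal multi-index with non-zero coefficient.

For $j\in\ZZ$, let $\psi^j$ be the virtual representation of a unitary group with character $u\mapsto\tr(u^j)$. By Newton's identities, it is an integer combination of subrepresentations of the $|j|$-th tensor power of the standard representation, or of its dual if $j<0$. On the Lie algebra,
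\[
\tr_{\psi^j}(e^X)=\tr(e^{jX}),\qquad\tr_{\psi^j}(X'e^X)=j\tr(X'e^{jX}),
\]
the second identity being the derivative of the first. Hence, as differential forms,
\[
\ch_i(\psi^jE)=j^i\ch_i(E),\qquad\ch_i(\psi^j\circ\rho)=j^i\ch_i(\rho).
\]

(i) The function $(j_1,\dots,j_m)\mapsto I_\omega(\psi^{j_1}E\otimes\cdots\otimes\psi^{j_m}E)$ is a polynomial of degree at most $m$. Its coefficients in degree $m$ are the numbers $\int_M\ch_{i_1}(E)\cdots\ch_{i_m}(E)$, so it is not zero. With the nodes $0,1,2,\dots$, we find a point where it is non-zero, with $j_a\ge0$ and $k=\sum j_a\le m$. There the virtual bundle is an integer combination of bundles associated with subrepresentations of the $k$-th tensor power. Since $I_\omega$ is additive, one of them serves as $V$.

(ii) In the same way, $I_\omega(\psi^{j_1}E\otimes\cdots\otimes\psi^{j_m}E;\psi^{j_0}\circ\rho)$ is a non-zero polynomial of degree $m+1$. It vanishes when $j_0=0$. Use the nodes $0,1,-1,2,-2,\dots$ for $j_0$, and $0,1,2,\dots$ for the other variables. At the point supplied by interpolation we must have $i_0\ge1$. Therefore $k=j_1+\dots+j_m\le m$ and $k'=|j_0|\le\lceil(m+1)/2\rceil\le m$. Additivity finishes the proof.
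\end{proof}

Since $R^\rho(v,w)=\frac14[\theta(v),\theta(w)]$, we have $R^{\tau\circ\rho}=\tau_*R^\rho$. Thus $\|R^V\|\le m\|R^E\|$ and $\|R^{\tau\circ\rho}\|\le m\|R^\rho\|$. This proves the inequality in Theorem~\ref{T:compare}.

\subsection{Optimality of the comparison constant}\label{SS:optimal}

The idea is to build a manifold on which every bundle of small curvature is a sum of tensor monomials in $m$ given line bundles. We force this by attaching handles of very small area.

We use two known facts. First, the holonomy around the boundary of a disc differs from the identity by at most the integral of the operator norm of the curvature over the disc \cite[Section~4]{Gr}. Second, there is $\eta_0>0$ with the following property \cite{Ka} (see also \cite{GKR}). If $A$ is a finite group and $\phi:A\to U(r)$ satisfies $\|\phi(zz')-\phi(z)\phi(z')\|\le\eta\le\eta_0$ for all $z,z'$, then $\phi$ is uniformly within $2\eta$ of a representation. Neither fact involves the rank.

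\begin{proposition}\label{P:example}
Let $m\ge2$ and $q\ge1$ be integers, and put $\kappa=mq-1$. There are a closed spin Riemannian $2m$-manifold $M$ and $\varepsilon>0$ with the following properties.
\begin{enumerate}
\item Some bundle $E\to M$ has $\int_Mc_m(E)\ne0$ and $\|R^E\|\le(q+1)\varepsilon$.
\item Let $P$ be a closed oriented manifold. If $F\to M\times P$ has curvature of norm at most $\kappa\varepsilon$ on every slice $M\times\{t\}$, then $\int_{M\times P}\hat A(M)\ch(F)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Line bundles on a torus.} Let $N$ be a multiple of $2^m$, large in terms of $m$ and $q$, and set $\varepsilon=2\pi/N^2$. Let $T=\RR^{2m}/N\ZZ^{2m}$ with its flat metric $g_T$, and let $\Gamma$ be the $1$-skeleton of the unit cubical grid.

Choose a smooth function $\varphi:\RR\to\RR$ with $\varphi(t+1)=\varphi(t)+1$, $0\le\varphi'\le2$, and $\varphi=0$ near $0$. Put $p=(\varphi,\dots,\varphi):T\to T$. The restriction of $p$ to each grid square has area $1$, and $\D p$ has rank at most $1$ on a compact regular neighborhood $U$ of $\Gamma$.

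Let $s:\RR/N\ZZ\to\{\pm1\}^m$ be constant on each interval $[j,j+1)$ and take all values equally often. For $1\le a\le m$, the form
\[
\Omega_a=\varepsilon\,p^*\big(\D x_{2a-1}\wedge\D x_{2a}+q\,s_a(x_1)\,\D x_1\wedge\D x_3\big)
\]
is smooth and closed, and its second summand is exact. So there is a line bundle $L_a$ with Chern form $\Omega_a/2\pi$ and with trivial holonomy along the coordinate circles through $0$. For $k\in\ZZ^m$ write $L^k=\bigotimes_aL_a^{k_a}$. Then
\begin{equation}\label{E:Lk}
\int_T\ch(L^k)=k_1\cdots k_m.
\end{equation}

The $L_a$ are flat over $U$. The flux of $(\Omega_1,\dots,\Omega_m)$ through a grid square is $\varepsilon f$, where $f$ is $0$, a standard basis vector of $\ZZ^m$, or an element of $\{\pm q\}^m$. All these vectors occur. Hence the joint holonomy is a homomorphism $h$ from $\pi_1(U)=\pi_1(\Gamma)$ onto the finite group $A=\{z\in U(1)^m:z_a^{N^2}=1\text{ for all }a\}$.

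\emph{The manifold.} The group $\ker h$ has finite index, so it is finitely generated. Represent a finite set of generators, up to free homotopy in $U$, by disjoint embedded circles in $U^\circ\setminus\Gamma$. Choose closed tubular neighborhoods $Z'\subset Z^\circ\subset Z\subset U^\circ\setminus\Gamma$ of their union. Let $M$ be obtained from $T$ by surgery inside $Z'$, with framings that make $M$ spin. Then $H=M\setminus(T\setminus Z)$ is a disjoint union of copies of $D^2\times S^{2m-2}$. The $L_a$ are trivial with trivial connection over $Z$, so they extend flatly over $H$.

Let $\chi:M\to[0,1]$ be smooth, equal to $1$ near $M\setminus H^\circ$ and to $0$ near the new handles. Put $g_0=\chi\,p^*g_T$, which has rank at most $1$ on $H$. Fix a metric $g_1$ on $M$, and equip $M$ with $g_\delta=g_0+\delta^2g_1$ for small $\delta>0$. Below, the constants in $O(\delta)$ depend on the choices just made, but not on $P$, $F$ or $\rk F$. Gram determinants give
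\begin{equation}\label{E:area}
|v\wedge w|_{g_0}\le|v\wedge w|_{g_\delta}\le|v\wedge w|_{g_0}+O(\delta)|v\wedge w|_{g_1}.
\end{equation}
The first inequality shows that $E=L_1\oplus\cdots\oplus L_m$ has $\|R^E\|\le(q+1)\varepsilon$. Also $\int_Mc_m(E)=1$. This proves (1).

Now let $F$ be as in (2). All connections, curvatures and holonomies below are taken along the slices.

\emph{Step 1: moving $F$ to the torus.} By \eqref{E:area}, the curvature of $F$ over $H$ is $O(\delta)$ with respect to $g_1$. Cover a component of $H$ by two convex coordinate domains with connected intersection, and choose a point $x_*$ in the intersection. Radial parallel transport from $x_*$ identifies $F$ over each domain with the pullback of $F|_{\{x_*\}\times P}$, with connection form $O(\delta)$. The transition function is $1$ at $x_*$ and has differential $O(\delta)$. It therefore equals $e^X$ with $X,\D X=O(\delta)$. Cutting off $X$, we get one such identification over the whole component, with connection form $\mathcal A=O(\delta)$.

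Replace $\mathcal A$ by $\chi\mathcal A$. The new curvature $\chi R^F+\D\chi\wedge\mathcal A+(\chi^2-\chi)\mathcal A\wedge\mathcal A$ is still $O(\delta)$, and the new connection is trivial near the handles. Undoing the surgery gives a bundle $F_0\to T\times P$ with trivial holonomy along the chosen circles, and with
\begin{equation}\label{E:F0}
\|R^{F_0}(v,w)\|\le\kappa\varepsilon\,|\D p(v)\wedge\D p(w)|+O(\delta)|v\wedge w|.
\end{equation}
The bundles $F$ and $F_0$ extend to a bundle over the product of $P$ with the trace of the surgery. By bordism invariance,
\begin{equation}\label{E:bord}
\int_{M\times P}\hat A(M)\ch(F)=\int_{T\times P}\ch(F_0).
\end{equation}

\emph{Step 2: the holonomy of $F_0$.} Write $\hol_t$ for the holonomy of $F_0$ at $(0,t)$. The curvature over $U$ is $O(\delta)$. So $\hol_t(\gamma)=1+O(\delta)$ for each fixed loop $\gamma$ in $\Gamma$ with $h(\gamma)=1$. For $z\in A$, choose a loop $\gamma_z$ in $\Gamma$ with $h(\gamma_z)=z$. Then $z\mapsto\hol_t(\gamma_z)$ is multiplicative up to $O(\delta)$. By the stability theorem above, there is a unitary representation $\pi_t$ of $A$ such that
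\begin{equation}\label{E:hol}
\hol_t(\gamma)=\pi_t(h(\gamma))+O(\delta)
\end{equation}
for each fixed loop $\gamma$ in $\Gamma$. Only finitely many loops will be used.

Suppose that the character $z\mapsto z^k$ occurs in $\pi_t$, where $|k_a|\le N^2/2$. Apply \eqref{E:F0} and \eqref{E:hol} to a square of flux $\varepsilon f$. This gives
\[
|e^{\sqrt{-1}\,\varepsilon\langle k,f\rangle}-1|\le\kappa\varepsilon+O(\delta).
\]
For $N$ large and then $\delta$ small, $\langle k,f\rangle$ is therefore congruent modulo $N^2$ to an integer of absolute value at most $\kappa$. Taking for $f$ the basis vectors, we get $|k_a|\le\kappa$. In particular $q\sum_a|k_a|<N^2/2$. Taking for $f$ an element of $\{\pm q\}^m$ with the signs of $k$, we get $q\sum_a|k_a|\le\kappa<mq$. Thus
\begin{equation}\label{E:weight}
|k_1|+\dots+|k_m|\le m-1.
\end{equation}

\emph{Step 3: identifying $F_0$.} The self-adjoint part of $|A|^{-1}\sum_zz^{-k}\hol_t(\gamma_z)$ depends smoothly on $t$. It is within $O(\delta)$ of the projection onto the $z^k$-isotypic subspace of $\pi_t$. Its eigenvalues above $\frac12$ thus define a subbundle $W_k\subset F_0|_{\{0\}\times P}$, which vanishes unless \eqref{E:weight} holds. Put $F'=\bigoplus_kL^k\boxtimes W_k$. The inclusions of the $W_k$ give an isomorphism $u:F'\to F_0$ over $\{0\}\times P$. Up to $O(\delta)$, it is unitary and intertwines the holonomies along fixed loops in $\Gamma$.

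Join $0$ to each vertex $v$ by a path in $\Gamma$. On the cube $v+(-1,1)^{2m}$, define $u_v:F'\to F_0$ by transporting $u$ along this path and then along straight segments from $v$. Suppose $x$ lies in the cubes of $v$ and $w$. The segments from $x$ to $v$ and $w$, together with a shortest edge path from $v$ to $w$, bound a disc whose area is bounded in terms of $m$. Both bundles have curvature at most $4m(q+1)\varepsilon+O(\delta)$ with respect to $g_T$. Hence
\[
\|u_v-u_w\|\le C\varepsilon+O(\delta),
\]
where $C$ depends only on $m$ and $q$. Choose $N$ so large, and then $\delta$ so small, that this is below $\frac12$ and all singular values of $u$ exceed $\frac12$. Patching the $u_v$ by a partition of unity then gives an isomorphism $F'\cong F_0$.

By \eqref{E:weight}, every $k$ that occurs has a zero coordinate. So \eqref{E:Lk} gives $\int_{T\times P}\ch(F')=0$, and (2) follows from \eqref{E:bord}.
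\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:compare}]
Let $m\ge2$ and take $M$ from Proposition~\ref{P:example}. Property (2), with $P$ a point, applies also to trivial bundles. Therefore
\begin{equation}\label{E:gap}
\Kcw(M)\ge\frac1{(q+1)\varepsilon},\qquad\hAcw(M)\le\frac1{(mq-1)\varepsilon}.
\end{equation}
The same bounds hold for $M\times S^1$. For the first, pair $E$ with the projection $\rho:M\times S^1\to U(1)$, which has $R^\rho=0$. For the second, let $(F;\rho)$ satisfy $\|R^F\|+\|R^\rho\|\le\kappa\varepsilon$. By \eqref{E:clutchcurv}, property (2) applies to $F^\rho$ with $P=S^1\times S^1$. By \eqref{E:clutch}, $I_{\hat A}(F;\rho)=0$.

Since $(mq-1)/(q+1)\to m$ as $q\to\infty$, this settles $n\ge4$. On the round spheres $S^2$ and $S^3$, admissibility and $\hat A$-admissibility coincide, and by Theorem~\ref{T:main} both cowaists equal $2$. This settles $n=2,3$.
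\end{proof}

\section{K-cowaist and positive scalar curvature}\label{S:psc}

Throughout this section $M$ is complete with compact mean convex boundary, its universal cover is spin, and $\inf\scal>0$.

\subsection{Vanishing of the index}

The following statement is a variant of the arguments in \cite{Gr,BH24,Shi}, with the Callias potential of \cite{CZ}. We include the proof because we need the hypothesis to be on $\calR$ rather than on $R$.

\begin{proposition}\label{P:vanish}
Let $V$ be a compatible bundle.

\textup{(i)} If $n$ is even and $\|\calR^V\|<\frac14\scal$ at every point, then $I_{\hat A}(V)=0$.

\textup{(ii)} If $n$ is odd, $\rho=1$ outside a compact subset of the interior, and $\|\calR^V\|+\|\calR^\rho\|<\frac14\scal$ at every point, then $I_{\hat A}(V;\rho)=0$.
\end{proposition}

\begin{proof}
Choose a compact set $K\subset M^\circ$ outside which $V$ is trivialized by a parallel frame and $\rho=1$.

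By \cite[Theorem~3.7]{BH23}, a metric of positive scalar curvature with compact mean convex boundary can be changed, in any neighborhood of the boundary, into a metric of positive scalar curvature whose double is smooth. Do this away from $K$, double $M$, and extend $V$ and $\rho$ trivially. The double of the universal cover of $M$ is a spin covering of the new manifold. So we may assume $\partial M=\emptyset$.

In case (ii), the bundle $V^\rho$ is compatible. By \eqref{E:clutchcurv} it satisfies the hypothesis of (i) when $t_0$ is large. By \eqref{E:clutch}, it remains to prove (i).

Choose $a>0$ with $\frac14\scal-\|\calR^V\|\ge2a^2$ on $M$. If $M$ is compact, put $X=M$ and $\Phi=0$. Otherwise choose a smooth proper function $x:M\to[0,\infty)$ with $|\D x|\le1$ and $x=0$ near $K$. Let $X$ be the double of $\{x\le t_1\}$, for a regular value $t_1>\pi/2a$. Give $X$ a metric that agrees with the original one on the set $\{x\le\pi/2a\}$ in the first half, and extend $V$ trivially to $X$. Choose $\Lambda>0$ with $\Lambda^2+\frac14\min\scal_X\ge a^2$. Define a Lipschitz function $\Phi$ on $X$ by
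\[
\Phi=\min\{a\tan(ax),\Lambda\}
\]
on $\{x<\pi/2a\}$ in the first half, and by $\Phi=\Lambda$ elsewhere. Where $\Phi<\Lambda$ we have $|\D\Phi|\le a^2+\Phi^2$. Where $\Phi=\Lambda$, the bundle $V$ is flat and $\D\Phi=0$ almost everywhere. So in all cases
\begin{equation}\label{E:pos}
\tfrac14\scal_X-\|\calR^V\|+\Phi^2-|\D\Phi|\ge a^2\quad\text{almost everywhere on }X.
\end{equation}

The universal cover of each component of $X$ is spin, for the same reason as above. Let $V_0$ be the trivial bundle of rank $\rk V$, identified with $V$ on the support of $\Phi$. On these covers consider
\[
\mathcal D=\begin{pmatrix}D_V&\Phi\\ \Phi&-D_{V_0}\end{pmatrix},
\]
where $D_V$ and $D_{V_0}$ are the twisted Dirac operators and the grading of the second summand is reversed. Then $\mathcal D$ is odd. The Lichnerowicz formula \cite[Theorem~II.8.17]{LM} and \eqref{E:pos} give $\|\mathcal Du\|_{L^2}\ge a\|u\|_{L^2}$. Hence the $L^2$-index of $\mathcal D$ is zero.

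The bounded invariant potential $\Phi$ does not affect this index. By Atiyah's $L^2$-index theorem \cite{At}, the index equals
\[
\int_X\hat A(X)\big(\ch(V)-\ch(V_0)\big)=I_{\hat A}(V).
\]
If $X$ is not spin, the deck group acts on spinors through a central extension by $\{\pm1\}$. This extension acts properly and cocompactly, and the same formula holds up to a positive normalizing factor \cite{WH}. Thus $I_{\hat A}(V)=0$.
\end{proof}

\subsection{The dimension-free bound}

Put $C_n=2$ for $n=2,3$, and $C_n=1+\sqrt6$ for $n\ge4$. We prove a pointwise form of Theorem~\ref{T:main}.

\begin{theorem}\label{T:pointwise}
If $n$ is even and $E$ is admissible, then $\scal\le C_n\,n(n-1)|R^E|$ at some point of $M$. If $n$ is odd and $(E;\rho)$ is admissible, then $\scal\le C_n\,n(n-1)(|R^E|+|R^\rho|)$ at some point of $M$.
\end{theorem}

\begin{proof}
Let $n$ be even. Lemma~\ref{L:detect} gives a subbundle $V\subset E^{\otimes k}$, $k\le n/2$, with $I_{\hat A}(V)\ne0$. By Proposition~\ref{P:tensor}, or by \eqref{E:one} if $m=1$,
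\[
\|\calR^V\|\le\tfrac14C_n\,n(n-1)|R^E|
\]
at every point. The claim follows from Proposition~\ref{P:vanish}(i).

Let $n$ be odd. We first arrange that $\rho=1$ outside a compact subset of the interior. Choose a compact smooth domain $K\subset M^\circ$ whose interior contains the supports of $R^E$ and $\D\rho$. In an outer collar of each component of $\partial K$, move the constant value of $\rho$ to $1$ along a path in $U(l)$, and set $\rho=1$ beyond the collars. In the collars $\rho$ depends on one variable, so $R^\rho=0$ and $\ch_i(\rho)=0$ for $i\ge2$ there. Also $R^E=0$ there. As $n\ge3$, neither $R^\rho$ nor any odd Chern number has changed.

Now Lemma~\ref{L:detect} gives $V$ and $\tau$ with $I_{\hat A}(V;\tau\circ\rho)\ne0$. Each involves at most $m\le n/2$ tensor factors. Applying Proposition~\ref{P:tensor}, or \eqref{E:one} if $m=1$, to $R^V$ and to $R^{\tau\circ\rho}$ separately, we get
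\[
\|\calR^V\|+\|\calR^{\tau\circ\rho}\|\le\tfrac14C_n\,n(n-1)\big(|R^E|+|R^\rho|\big).
\]
The claim follows from Proposition~\ref{P:vanish}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:pointwise}, every admissible bundle has $\|R^E\|\ge\sigma^2/C_n$, and every admissible pair has $\|R^E\|+\|R^\rho\|\ge\sigma^2/C_n$. Hence $\Kcw(M)\le C_n\sigma^{-2}$.
\end{proof}

\begin{remark}\label{R:limit}
Improving Proposition~\ref{P:tensor} alone cannot give the constant $2$. Let $n=2m$, and let every $R^a$ be the curvature of a half-spinor bundle of the unit sphere, so that $\kappa=\frac12$. Let $w_k$ be the representation of $\mathrm{Spin}(n)$ with highest weight $(\frac k2,\dots,\frac k2)$. Its Casimir value is $\mathsf C_k=\frac14mk^2+\frac12km(m-1)$. On the copy of $w_{k-1}$ in the tensor product of the spinor module with $w_k$, the operator $\calR$ has an eigenvalue of absolute value
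\[
\mathsf C_1+\mathsf C_k-\mathsf C_{k-1}=m(k+2m-2)\,\kappa.
\]
For $k=m$, this shows that the proposition cannot yield a constant below $2(3m-2)/(2m-1)$, which tends to $3$. A proof of the constant $2$ for $n\ge4$ would need a further idea.
\end{remark}

\end{document}
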